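% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification1200
\TagsOnRight

\define\HH{{\Bbb H}}

\topmatter

\title
Hyperbolic polygons which tile \\
a right-angled polygon by reflections
\endtitle

\abstract
We consider tilings of a compact right-angled hyperbolic polygon in which
neighbouring tiles are mirror images of one another. We find all possible
tiles. For tilings by reflections, this answers a question of Allcock, Devlin,
Felikson, Kontorovich and Whitehead.

We show that the Coxeter polygons which occur form one elementary series and
thirteen exceptional types, of which eleven are triangles and two are
quadrilaterals. Equivalently, we list the cocompact reflection groups of the
hyperbolic plane which have a right-angled reflection subgroup of finite index.

We also show that any other tile is the double of a Coxeter polygon, and we
determine which doubles occur.
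\endabstract

\rightheadtext{Polygons which tile a right-angled polygon}

\endtopmatter

\document

\head
\S 0. Introduction
\endhead

In \cite{1, Sect. 8}, Allcock, Devlin, Felikson, Kontorovich and Whitehead raise
the question of classifying the compact hyperbolic polygons which tile a
right-angled polygon. Here we give this classification for tilings by
reflections.

All polygons below lie in the hyperbolic plane $\HH^2$ and are compact and
convex. We say that $Q$ {\it tiles} $R$ if $R$ is divided, side to side, into
finitely many copies of $Q$, and any two copies with a common side are symmetric
in the line of this side. We do not consider dissections into congruent pieces
without this symmetry.

A {\it Coxeter polygon of type} $(m_1,\dots ,m_k)$ has consecutive angles
$\pi/m_1,\dots ,\pi/m_k$, where the $m_i\ge 2$ are integers. Types are taken up
to cyclic shift and reversal. Such a polygon tiles a right-angled one exactly
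when its reflection group has a reflection subgroup of finite index with a
right-angled fundamental polygon.

Earlier classifications fix the number of sides of the large polygon.
A. Felikson \cite{4} described the decompositions of triangles and
quadrilaterals into Coxeter polygons; see also \cite{3}. A right-angled polygon
has at least five sides, and there is no a priori bound on the number of its
sides or of its tiles. For Coxeter groups in which all finite $m_{ij}$ are odd,
the existence of proper reflection subgroups of finite index was decided in
\cite{5}. These groups have no perpendicular mirrors.

We show that a Coxeter polygon tiles a right-angled polygon if and only if
either its type belongs to the series
$$
(a,m,b,2,\dots ,2),\qquad a,b\in\{2,4\},\quad m\ge 2,
$$
or its type is one of
$$
\gather
(2,3,7),\ (2,3,8),\ (2,3,10),\ (2,3,12),\ (2,3,14),\ (2,5,6),\ (2,6,6),\\
(2,6,8),\ (2,6,10),\ (2,8,8),\ (2,8,12),\ (2,3,2,4),\ (2,4,2,6)
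\endgather
$$
(see Sect. 2.1). The individual tilings are elementary, and we claim no novelty
for them. The new result is that the list is complete. The tiles which are not
Coxeter polygons are then easily found (see Sect. 2.4).

For the proof, we walk along the mirrors and turn left at every perpendicular
crossing. If no such walk meets itself, the mirrors bound no right-angled
polygon of any size (see Sect. 1.2). A walk is built from copies of short pieces
of the boundary of $Q$ with enlarged angles. So the problem reduces to a few
inequalities for these pieces, which we check in Sects 2.2 and 2.3.

\head
\S 1. Broken lines and mirrors in the hyperbolic plane
\endhead

\subhead
1.1. Open arms
\endsubhead

\definition{Definition 1.1.1}
An {\it arm} is a broken line which consists of a ray, $j\ge 1$ segments and a
second ray, with angles $\theta_0,\dots ,\theta_j\in (0,\pi]$ measured on the
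same side. We call $\theta_0$ and $\theta_j$ the {\it end angles}. The arm is
{\it open} if it does not meet itself and is the boundary of a closed convex set
lying on that side. This set is the {\it region} of the arm.
\enddefinition

We consider arms up to isometry, so an arm is given by its lengths and angles. A
vertex with the angle $\pi$ may be erased. If it is an end vertex, the adjacent
segment becomes a part of the ray.

Part (c) of the next lemma is a version of Cauchy's arm lemma.

\proclaim{Lemma 1.1.2}
The following operations on open arms give open arms, provided that all the
resulting angles are at most $\pi$.

(a) Joining two arms at an end vertex. The two rays at this vertex are deleted
and the two end angles are added.

(b) Attaching a polygon from outside along a segment of the arm which is equal
to a side of the polygon. The segment is replaced by the other sides of the
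polygon.

(c) Increasing an angle.
\endproclaim

\demo{Proof}
Let two closed convex sets lie on opposite sides of a line and meet the line in
the same segment or ray. Suppose that at each endpoint of this segment or ray
their angles have sum at most $\pi$. Then their union is closed, connected and
locally convex. Hence it is convex. This proves (a) and (b).

The region of an open arm is convex and unbounded, so it contains a ray issuing
from any given vertex. Cut the region along this ray and insert a sector with
the required angle. (If the ray lies on the boundary, just attach the sector.)
By the first paragraph the result is convex. This proves (c).
\enddemo

For $\ell>0$ and $A,B\in(0,\pi)$ we put
$$
\Phi_\ell(A,B)=\cosh \ell\,\sin A\,\sin B-\cos A\,\cos B .
\tag1.1.1
$$

\proclaim{Lemma 1.1.3}
Consider the arm with one segment of length $\ell$ and end angles $A$, $B$.

(a) If $\Phi_\ell(A,B)\ge 1$, the arm is open.

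(b) If $\Phi_\ell(A,B)=\cos C$, where $C>0$ and $A+B+C<\pi$, the two rays meet
and form a triangle with the angles $A$, $B$, $C$.
\endproclaim

\demo{Proof}
In the hyperboloid model, $-\Phi_\ell(A,B)$ is the inner product of the outer
unit normals to the lines of the two rays. So in case (a) these lines do not
meet. In case (b) a triangle with the angles $A,B,C$ exists. By the law of
cosines for angles, its side opposite to $C$ has length $\ell$.
\enddemo

\subhead
1.2. Routes of a Coxeter polygon
\endsubhead

We recall some standard facts; see \cite{6}. Let $Q$ be a Coxeter polygon with
$k$ sides, and let $W$ be the group generated by the reflections in its sides.
The polygons $wQ$, $w\in W$, are the {\it chambers}. They tile $\HH^2$, and $W$
permutes them simply transitively. The sides of the chambers are the
{\it edges}. Their union is the union of the {\it mirrors}, that is, of the axes
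of the reflections in $W$. Thus $Q$ tiles a right-angled polygon if and only if
some right-angled polygon is bounded by mirrors.

Each edge is equivalent under $W$ to a unique side of $Q$, called its
{\it type}. A vertex has {\it label} $m$ if the chambers have the angle $\pi/m$
at it. The $2m$ chambers around the vertex form its {\it star}, and the $2m$
edges at the vertex alternate between two types. We call the vertex {\it even}
or {\it odd} according to the parity of $m$. Perpendicular mirrors meet at an
even vertex. Conversely, for every mirror through an even vertex, the
perpendicular line at this vertex is a mirror.

\definition{Definition 1.2.1}
A {\it route} is a path of edges, infinite in both directions, which goes
straight through every odd vertex and turns left by $\pi/2$ at every even
vertex. A route is {\it simple} if it does not visit any vertex twice.
\enddefinition

\proclaim{Theorem 1.2.2}
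If all routes are simple, then $Q$ does not tile a right-angled polygon.
\endproclaim

\demo{Proof}
We use the developing argument from the proof of Poincar\'e's polygon theorem.

Let $Y$ be the following abstract graph. Its vertices are the even vertices. Its
edges are the segments of mirrors between consecutive even vertices; crossings
of these segments at odd vertices are ignored. When a mirror passes an odd
vertex, the type of its edge changes to the next side of $Q$. So a mirror which
leaves an even vertex reaches another even vertex after at most $k$ edges. Hence
every vertex of $Y$ has four edges. They are cyclically ordered and meet at
right angles.

Suppose that mirrors bound a right-angled polygon. Its boundary is a cycle in
$Y$. Let $T$ be the universal cover of the component of $Y$ which contains this
cycle. Then $T$ is a tree, and the natural map $T\to \HH^2$ is not injective.

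Every directed edge of $T$ lies on a unique infinite line $L\subset T$ which
turns left at each vertex. The image of $L$ is a route. This route is simple and
the tiling is locally finite, so $L$ is properly embedded in $\HH^2$. Let $F_L$
be the closed region to the left of its image. It is a union of chambers.

For each $L$, attach a separate copy of $F_L$ to $T$ along $L$. We get a
connected space $X\supset T$ and a map $X\to\HH^2$. Along an edge of $T$ two
regions are attached, one from each side. At a vertex of $T$ four regions are
attached, and they fill the four right angles. So $X$ is a hyperbolic surface
without boundary, and the map is a local isometry.

The surface $X$ is tiled by copies of the compact polygon $Q$, and the star of
each vertex maps isometrically onto a star in $\HH^2$. Hence $X$ is complete.
Therefore $X\to\HH^2$ is a covering, and so it is bijective. This is impossible,
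since it is not injective on $T$.
\enddemo

Now we describe the routes. At a vertex with label $m$, a route has
$$
c(m)=\cases m, &\text{if $m$ is odd},\\ m/2, &\text{if $m$ is even}\endcases
\tag1.2.1
$$
chambers on its left. If $4\nmid m$, then $c(m)$ is odd. In this case the
incoming and outgoing edges have different types, so the sequence of types
continues around $Q$. If $4\mid m$, the two edges have the same type, and the
sequence of types turns back. Note that $c(m)\ge 3$ when $m>2$ and $4\nmid m$,
with equality only for $m=3,6$.

An {\it arc} $\gamma$ of $Q$ is a directed sequence of $j$ consecutive sides,
$1\le j\le k$. Let its first and last vertices have labels $m'$ and $m''$. For
positive integers $a\le m'$ and $b\le m''$ we define an arm $\gamma(a,b)$. Its
segments are equal to the sides of $\gamma$. Its end angles are $a\pi/m'$ and
$b\pi/m''$. At an inner vertex with label $m$ its angle is $c(m)\pi/m$, which is
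$\pi$ or $\pi/2$.

By Lemma 1.1.2, an open arm $\gamma(a,b)$ stays open when $a$ or $b$ increases.
Moreover, let an inner vertex with label $m$ divide $\gamma$ into $\gamma'$ and
$\gamma''$. Then
$$
\gamma'(a,i),\ \gamma''(i',b)\ \text{are open and}\ i+i'\le c(m)
\ \Longrightarrow\ \gamma(a,b)\ \text{is open}.
\tag1.2.2
$$

If some labels of $Q$ are divisible by $4$, the corresponding vertices divide
$\partial Q$ into arcs which we call {\it main}. If there is only one such
vertex, there is one main arc, with $k$ sides. For a main arc $\gamma$ with end
labels $4a$ and $4b$, we call $\gamma(a,b)$ a {\it main arm}. Both of its end
angles are $\pi/4$.

\proclaim{Corollary 1.2.3}
The polygon $Q$ does not tile a right-angled polygon in each of the following
two cases.

(I) No label is divisible by $4$, and $\partial Q$ can be divided into
consecutive arcs $\gamma_i$, indexed cyclically, with open arms
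$\gamma_i(a_i,b_i)$ such that $b_i+a_{i+1}\le c(m)$. Here $m$ is the label of
the vertex between $\gamma_i$ and $\gamma_{i+1}$.

(II) Some label is divisible by $4$, and all main arms are open.
\endproclaim

\demo{Proof}
In case (I), the types along a route run periodically around $Q$. Join any
finite number of the arms $\gamma_i(a_i,b_i)$ in cyclic order, and increase the
angles at the junctions to $c(m)\pi/m$. In case (II), the types run back and
forth along one main arc. Join any finite number of copies of its main arm,
reversing every second copy.

In both cases Lemma 1.1.2 shows that every finite part of a route is congruent
to a part of an open arm. So all routes are simple, and Theorem 1.2.2 applies.
\enddemo

\head
\S 2. Classification of the tiles
\endhead

\subhead
2.1. Coxeter polygons which tile a right-angled polygon
\endsubhead

\definition{Definition 2.1.1}
A Coxeter polygon is {\it elementary} if its type is $(a,m,b,2,\dots ,2)$, where
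$a,b\in\{2,4\}$ and $m\ge 2$. The final string of twos may be empty.
\enddefinition

\proclaim{Theorem 2.1.2}
A Coxeter polygon $Q$ tiles a right-angled polygon if and only if it is
elementary or has one of the thirteen types in the following table. For each
type, the table gives the number of tiles and the number of sides of one
right-angled polygon tiled by $Q$.
$$
\matrix
\text{type}&\text{tiles}&\text{sides}&\qquad&\text{type}&\text{tiles}&\text{sides}\\
(2,3,7)&63&7&&(2,6,8)&48&24\\
(2,3,8)&48&8&&(2,6,10)&30&18\\
(2,3,10)&15&6&&(2,8,8)&8&8\\
(2,3,12)&24&8&&(2,8,12)&48&32\\
(2,3,14)&126&28&&(2,3,2,4)&24&24\\
(2,5,6)&30&12&&(2,4,2,6)&24&32\\
(2,6,6)&6&6&&&&
\endmatrix
$$
\endproclaim

\demo{Proof of sufficiency}
Let $Q$ be elementary. In the star of the vertex with label $m$, the angles
$\pi/a$ and $\pi/b$ are doubled and become $\pi$ or $\pi/2$. All other angles
are right. So this star is a right-angled polygon.

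If a Coxeter polygon $Q'$ is bounded by mirrors of $Q$, then all mirrors of $Q'$
are mirrors of $Q$. So $Q$ tiles every polygon tiled by $Q'$. This settles seven
types.

For the types $(2,3,2,4)$ and $(2,4,2,6)$, take three consecutive chambers
around the vertex with label $3$ or $6$. They form an elementary polygon of type
$(4,4,4,2,2)$ or $(4,4,4,2,2,2)$ respectively.

The doubles of the triangles $(2,6,8)$, $(2,8,12)$ and $(2,8,8)$ across the
hypotenuse have the types $(2,3,2,4)$, $(2,4,2,6)$ and $(4,2,4,2)$. The last
type is elementary.

For $(2,3,8)$, the star of the vertex with label $3$ is the elementary triangle
$(4,4,4)$.

For $(2,3,12)$, three consecutive chambers around the vertex with label $3$ form
a triangle with the angles $\pi/2$, $\pi/6$, $\pi/12$. The midpoint of its
hypotenuse is a vertex with label $2$, so the half-turn about this point belongs
to $W$. The triangle and its image form a quadrilateral of type $(4,2,4,2)$.

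There remain six triangles $(2,q,r)$, where $q\in\{3,6\}$. Put $\alpha=\pi/q$,
$\beta=\pi/r$ and $c(r)=2g+1$. The length $h$ of the hypotenuse satisfies
$\cosh h=\cot\alpha\cot\beta$. Hence
$$
\Phi_h(\alpha,g\beta)=\cos\alpha\,\frac{\sin (g-1)\beta}{\sin\beta}.
\tag2.1.1
$$
In each of the six cases this number is $\cos(\pi/n)$, where $n$ is as follows:
$$
\matrix
(q,r)&&g&&n\\
(6,6)&&1&&2\\
(3,10),\ (6,5),\ (6,10)&&2&&q\\
(3,7),\ (3,14)&&3&&r
\endmatrix
$$
In each case $\alpha+g\beta+\pi/n<\pi$. By Lemma 1.1.3(b), there is a triangle
$\Delta$ whose base is the hypotenuse of $Q$, with the base angles $\alpha$,
$g\beta$ and the angle $\pi/n$ at the apex. Its sides lie on mirrors.

Reflect $\Delta$ repeatedly around its apex. The $2n$ copies form a polygon
whose $2n$ sides are hypotenuses of chambers and whose angles are alternately
$2\alpha$ and $2g\beta$. Attach the adjacent outer chamber to every second side.
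The angles of the resulting polygon $R_0$ are
$$
\pi/2,\qquad 3\alpha=c(q)\pi/q,\qquad (2g+1)\beta=c(r)\pi/r .
\tag2.1.2
$$
Each of them is $\pi/2$ or $\pi$. So $R_0$ is right-angled.

By comparison of areas, $\Delta$ consists of $1$, $2$ or $4$ chambers for
$g=1,2,3$. This gives the numbers of tiles for these six types. All numbers of
sides in the table follow from the fact that a right-angled $N$-gon has area
$(N-4)\pi/2$.
\enddemo

We prove necessity in Sects 2.2 and 2.3. There we assume that $Q$ is not
elementary. We show that either Corollary 1.2.3 applies, or the type of $Q$ is
in the table.

\subhead
2.2. Polygons with at least four sides
\endsubhead

Let $k\ge 4$. We use the fact that, in a polygon without obtuse angles, the
lines of two non-adjacent sides do not meet (E. M. Andreev \cite{2}).

\proclaim{Lemma 2.2.1}
Let $\gamma$ be an arc with $j$ sides.

(a) If $j\le k-3$, then $\gamma(1,1)$ is open.

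(b) If $j\le k-2$, then $\gamma(2,1)$ and $\gamma(1,2)$ are open.

(c) If $j\le k-1$, then $\gamma(2,2)$ is open.
\endproclaim

\demo{Proof}
By Lemma 1.1.2(c), we may replace the angles at the inner vertices by the angles
of $Q$. We may also assume that $j=k-2$ in (b) and $j=k-1$ in (c).

(a) Take the sides of $\gamma$ and the two neighbouring sides. Among their $j+2$
lines only consecutive ones meet. So the intersection of the corresponding
half-planes containing $Q$ is bounded by our arm.

(b) Let $v$ be the end of $\gamma$ at which the angle is doubled. Let $w$ be the
only vertex of $Q$ outside $\gamma$, and let $m_v$, $m_w$ be their labels.
Consider the arm on the side $vw$ with the end angles $\pi/m_v$ and
$\pi-\pi/m_w$. It is open by (a) and Lemma 1.1.2(c). Attach $Q$ along $vw$. The
angle at $w$ becomes $\pi$. Erasing $w$, we get the required arm.

(c) Let $s$ be the side outside $\gamma$. Attach $Q$ to the open arm $s(1,1)$.
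\enddemo

\demo{Proof of necessity in Theorem 2.1.2 for $k\ge 4$}
Call a vertex of $Q$ {\it acute} if its label is greater than $2$.

Suppose that no label is divisible by $4$. Since $Q$ is not elementary, it has
two acute vertices, and $c(m)\ge 3$ at both. They divide $\partial Q$ into two
arcs $\gamma_1$, $\gamma_2$. If one of them, say $\gamma_1$, is a single side,
take $\gamma_1(1,1)$ and $\gamma_2(2,2)$. Otherwise both have at most $k-2$
sides, and we take $\gamma_1(2,1)$ and $\gamma_2(2,1)$. By Lemma 2.2.1,
condition (I) holds.

Now suppose that some label is divisible by $4$. Let $\gamma(a,b)$ be a main arm
with $j$ segments. At an acute inner vertex of $\gamma$ we have $c(m)\ge 3$. So
at such a vertex we can use \thetag{1.2.2} with $(i,i')=(2,1)$ or $(1,2)$.

{\it Case $j\le k-1$.} Suppose that $\gamma$ has an acute inner vertex. It
divides $\gamma$ into two arcs with at most $k-2$ sides each. At most one of
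them has exactly $k-2$ sides, because $2(k-2)>k-1$. We give the double angle to
the longer arc and conclude that $\gamma(a,b)$ is open.

Suppose that all inner labels are $2$. By Lemma 2.2.1, the arm is open unless
$j=k-2$ and $a=b=1$, or $j=k-1$ and $\min(a,b)=1$. In these cases $Q$ has the
type $(4,m,4,2,\dots ,2)$ or $(4,m,2,\dots ,2)$ and is elementary.

{\it Case $j=k$.} Here exactly one vertex $v$ has a label divisible by $4$, and
$a=b$. Since $Q$ is not elementary, $\gamma$ has an acute inner vertex.

Suppose that it has at least two. Two of them divide $\gamma$ into three arcs
with at most $k-2$ sides each. At most one of these has exactly $k-2$ sides,
because $2(k-2)+1>k$. We give it the double angle at one of the division points.
So $\gamma(a,a)$ is open.

It remains to consider a single acute inner vertex $u$, with label $m$. If $u$
is adjacent to $v$, then $a\ge 2$, since $Q$ is not elementary. The two parts of
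$\gamma$ have $1$ and $k-1$ sides, and $\gamma(a,a)$ is open by Lemma
2.2.1(a),(c).

If $u$ is not adjacent to $v$, both parts have at most $k-2$ sides. As before,
the arm is open unless both have exactly $k-2$ sides. Then $k=4$ and $Q$ has the
type $(4a,2,m,2)$. Each part needs one double angle. Both are available at the
ends of $\gamma$ if $a\ge 2$, and at $u$ if $c(m)\ge 5$. This leaves $a=1$ and
$m\in\{3,6\}$, which are the two quadrilateral types of the table.

For all other types condition (II) holds.
\enddemo

\subhead
2.3. Triangles
\endsubhead

\demo{Proof of necessity in Theorem 2.1.2 for triangles without a right angle}
Let a side $s$ have length $\ell$, adjacent angles $A,B$ and opposite angle $C$.
All these angles are at most $\pi/3$. By the law of cosines for angles,
$$
\Phi_\ell(A,2B)=\cos A+2\cos B\cos C\ge 1 .
\tag2.3.1
$$
So $s(1,2)$ and $s(2,1)$ are open for every side $s$.

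If no label is divisible by $4$, condition (I) holds with the three arms
$s(2,1)$.

Suppose that some label is divisible by $4$. Since $Q$ is not elementary, at
most one label is equal to $4$. Consider a main arc which has an end with label
at least $8$, and direct it away from this end. Give each of its sides the
double angle at its first vertex and the single angle at its last vertex. By
\thetag{1.2.2}, the main arm is open.

The only remaining main arc has three sides and starts and ends at a vertex $v$
with label $4$. Let $u,w$ be the other vertices, and let $q,r$ be their labels.
We construct an open arm in three steps.

First, the arm on the side $vw$ with the angle $5\pi/8$ at $v$ and the angle
$\pi-2\pi/r$ at $w$ is open. Indeed, these angles are at least $2\cdot\pi/4$ and
$\pi/r$. Let $vuv'w$ be the double of $Q$ across $uw$. Attach it to this arm
along $vw$ and erase $w$, where the angle is now $\pi$. We get an open arm with
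the vertices $v',u,v$ and the angles $\pi/4$, $2\pi/q$, $7\pi/8$.

Second, let the bisector of $Q$ from $v$ meet $uw$ at $z$. Attach a copy of the
triangle $uvz$ along $uv$ and erase $v$, where the angle is now
$7\pi/8+\pi/8=\pi$. We get an open arm with the vertices $v',u,z$ and the angles
$\pi/4$, $3\pi/q$, $\angle uzv$.

Third, repeat the construction with $u$ and $w$ interchanged, and join the two
arms at $z$. The angle at $z$ is $\pi$, so we erase $z$. The result is an open
arm with segments equal to $vu$, $uw$, $wv$ and with the angles $\pi/4$,
$3\pi/q$, $3\pi/r$, $\pi/4$.

By Lemma 1.1.2(c), the main arm is open. Thus condition (II) holds.
\enddemo

\demo{Proof of necessity in Theorem 2.1.2 for right triangles}
Let $Q$ have the type $(2,q,r)$. Since $Q$ is not elementary, $q,r\ne 4$. Put
$\alpha=\pi/q$ and $\beta=\pi/r$, so that $\alpha+\beta<\pi/2$. Let $\eta$ be
the hypotenuse and $\lambda$ the arc formed by the two legs. We direct both from
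the vertex with label $q$ to the vertex with label $r$. Attaching $Q$ along the
hypotenuse shows that, for $a<q$ and $b<r$,
$$
\eta(a,b)\ \text{is open}\ \Longrightarrow\ \lambda(a+1,b+1)\ \text{is open}.
\tag2.3.2
$$
From $\cosh h=\cot\alpha\cot\beta$ we get
$$
\align
\Phi_h(2\alpha,2\beta)&=2\cos^2\alpha+2\cos^2\beta-1,\\
\Phi_h(\alpha,3\beta)&=2\cos\alpha\cos\beta,\\
\Phi_h(\alpha,4\beta)&=\cos\alpha\,(4\cos^2\beta-1).
\endalign
$$
By Lemma 1.1.3(a), the following arms are open:
$$
\eta(2,2)\ \text{always};\qquad \eta(1,3)\ \text{if}\ q,r\ge 4;\qquad
\eta(1,4)\ \text{if}\ r\ge 6 .
\tag2.3.3
$$

{\it Case 1. Neither $q$ nor $r$ is divisible by $4$.} Write $c(q)=2f+1$ and
$c(r)=2g+1$. We may assume that $1\le f\le g$. If $\eta(f,g)$ is open, then so
is $\lambda(f+1,g+1)$, and condition (I) holds.

By \thetag{2.3.3}, this happens if $f\ge 2$, if $q=6$ and $g\ge 3$, and if $q=3$
and $g\ge 4$. Since $\alpha+\beta<\pi/2$, there remain $q=6$ with
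$r\in\{5,6,10\}$, and $q=3$ with $r\in\{7,10,14\}$. These six types are in the
table.

{\it Case 2. We have $q=4a$ and $r=4b$, where $2\le a\le b$.} The main arms are
$\eta(a,b)$ and $\lambda(a,b)$. The first is always open. By \thetag{2.3.2} and
\thetag{2.3.3}, the second is open if $a\ge 3$ or $b\ge 4$. There remain the
types $(2,8,8)$ and $(2,8,12)$.

{\it Case 3. Exactly one label is divisible by $4$,} say $q=4a$ with $a\ge 2$.
Let $v$, $x$, $u$ be the vertices with labels $q$, $2$, $r$. The only main arc
$\gamma$ consists of the sides $vx$, $xu$, $uv$.

Consider consecutive chambers around $u$, starting with $Q$. Denote the other
ends of their edges at $u$ by $x=x_1,\ v=v_1,\ x_2,\ v_2,\ x_3,\ v_3$ in this
order. The point $x_{i+1}$ is the midpoint of $v_iv_{i+1}$. So these segments
have length $\ell=2|vx|$, and
$$
\cosh\ell=2\cos^2\beta/\sin^2\alpha-1 .
$$
Since $q\ge 8$, it follows that
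$$
\aligned
\Phi_\ell(\alpha,2\alpha)&=(4\cos^2\beta-1)\cos\alpha>1\quad\text{if}\ r\ge 5,\\
\Phi_\ell(2\alpha,3\alpha)&=2\cos\alpha\cos 2\alpha>1\quad\text{if}\ r=3 .
\endaligned
\tag2.3.4
$$

The first three chambers form the polygon $v_1x_1uv_2$ with the angles
$2\alpha$, $\pi/2$, $3\beta$, $\alpha$. We attach it along $v_1v_2$ to an arm
which is open by \thetag{2.3.4}. If $r\ge 5$, take the arm with the angles
$\alpha$ at $v_1$ and $2\alpha$ at $v_2$. This shows that $\gamma(3,3)$ is open.
If $r=3$, take the angles $2\alpha$ at $v_1$ and $3\alpha$ at $v_2$. This shows
that $\gamma(4,4)$ is open.

If $c(r)\ge 5$, the first five chambers form the polygon $v_1x_1uv_3v_2$ with
the angles $2\alpha$, $\pi/2$, $5\beta$, $\alpha$, $2\alpha$. The arm on
$v_2v_3$ with the angles $\pi-2\alpha$ at $v_2$ and $\alpha$ at $v_3$ is open,
by \thetag{2.3.4} and because $\pi-2\alpha\ge 2\alpha$. Attach the polygon to it
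and erase $v_2$. This shows that $\gamma(2,2)$ is open.

So the main arm $\gamma(a,a)$ is open, except possibly for $r=6$, $a=2$ and for
$r=3$, $a\in\{2,3\}$. These are the types $(2,6,8)$, $(2,3,8)$ and $(2,3,12)$.

Theorem 2.1.2 is proved.
\enddemo

\subhead
2.4. Tiles which are not Coxeter polygons
\endsubhead

\proclaim{Theorem 2.4.1}
Let $P$ be a polygon which is not a Coxeter polygon. Then $P$ tiles a
right-angled polygon if and only if $P$ is the double of a Coxeter polygon $Q$
across a side which contains a vertex with odd label, where $Q$ is elementary or
has the type $(2,3,8)$.
\endproclaim

\demo{Proof}
Such a double tiles the star of the odd vertex. For an elementary $Q$ this star
is right-angled. For the type $(2,3,8)$ it is the triangle $(4,4,4)$, which
tiles a right-angled octagon. This proves sufficiency.

Let $P$ tile a right-angled polygon $R$. The reflections in the sides of $R$
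extend the tiling to a tiling $\Cal T$ of $\HH^2$ in which neighbouring tiles
are mirror images. The line of each side of $R$ is a union of sides of tiles.

A tiling of this kind is determined by any one of its tiles. So the group $W$
generated by the reflections in the sides of $P$ preserves $\Cal T$. It is
therefore discrete. It is also transitive on the tiles, so it contains the
reflections in the sides of all tiles. Let $Q\subset P$ be a chamber of $W$.
Then $Q$ is a Coxeter polygon which tiles $R$, and Theorem 2.1.2 applies to it.

Call a side of $Q$ {\it hidden} if it does not lie on $\partial P$. Since
$P\ne Q$, there is a hidden side. An edge lies on a side of a tile exactly when
its type is not hidden. In particular, the lines of the sides of $R$ contain no
edges of hidden type. This excludes the type $(2,3,7)$, for which every mirror
has edges of all three types. Every other polygon in Theorem 2.1.2 has at most
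one odd label.

Divide the sides of $Q$ into classes, putting two sides which meet at an odd
vertex into the same class. For each class there is a homomorphism
$W\to\{\pm1\}$ which sends the reflections in the sides of this class to $-1$
and the other generators to $1$. If a class consisted of hidden sides only, this
homomorphism would be trivial on the reflections in the sides of $P$. This is
impossible, since they generate $W$.

Hence $Q$ has an odd vertex $u$, one of the two sides $s,s'$ at $u$ is hidden,
and no other side is hidden. So $P$ is the double of $Q$ across this side.

The other ends of $s$ and $s'$ are even. So on any mirror either the types $s$
and $s'$ both occur and no other type occurs, or neither of them occurs. The
mirrors of the second kind cut $\HH^2$ into the images of the star of $u$, which
is a Coxeter polygon. The sides of $R$ lie on such mirrors. So this star tiles
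$R$.

For the types $(2,3,10)$, $(2,3,12)$, $(2,3,14)$, $(2,5,6)$ and $(2,3,2,4)$, the
star has the type
$$
(5,5,5),\quad (6,6,6),\quad (7,7,7),\quad (3,3,3,3,3),\quad (4,4,4,4,4,4)
$$
respectively. None of these occurs in Theorem 2.1.2. So $Q$ is elementary or has
the type $(2,3,8)$.
\enddemo

\example{Example 2.4.2}
The type $(2,3,8)$ gives two tiles. One is the triangle with the angles $\pi/8$,
$\pi/8$, $2\pi/3$. The other is the kite with the angles $\pi/2$, $\pi/4$,
$\pi/2$, $2\pi/3$. Each of them tiles the regular right-angled octagon with $24$
copies.
\endexample

\subhead
2.5. A comment on the smallest right-angled polygons
\endsubhead

We do not claim that every polygon in the table of Theorem 2.1.2 is the smallest
possible. For the six exceptional triangles with no label divisible by $4$, this
is true in a strong form.

\proclaim{Proposition 2.5.1}
Let $Q$ have the type $(2,3,7)$, $(2,3,10)$, $(2,3,14)$, $(2,5,6)$, $(2,6,6)$ or
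$(2,6,10)$, and let $R_0$ be the polygon constructed in Sect. 2.1. Then every
right-angled polygon tiled by $Q$ is tiled by $R_0$.
\endproclaim

\demo{Proof}
By \thetag{2.1.2}, every even vertex on $\partial R_0$ is a corner of $R_0$. So
the sides of the tiling of $\HH^2$ by reflected copies of $R_0$ form a whole
component of the graph $Y$ from the proof of Theorem 1.2.2. The boundary of
$R_0$ contains edges of all three types. Hence every component of $Y$ is the
image of this one under an element of $W$. The boundary of a right-angled
polygon bounded by mirrors lies in one component. So the polygon is a union of
tiles of the corresponding tiling.
\enddemo

For example, a right-angled polygon tiled by the triangle $(2,3,7)$ is a union
of right-angled heptagons, and the number of its triangles is divisible by $63$.

\Refs

\ref \no 1
\by D. Allcock, P. Devlin, A. Felikson, A. Kontorovich and I. Whitehead
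\paper Arithmetic polyhedra
\paperinfo preprint, arXiv:2609.05349
\yr 2026
\endref

\ref \no 2
\by E. M. Andreev
\paper Intersection of plane boundaries of a polytope with acute angles
\jour Math. Notes \vol 8 \yr 1970 \pages 761--764
\endref

\ref \no 3
\by S. A. Broughton, D. M. Haney, L. T. McKeough and B. Smith Mayfield
\paper Divisible tilings in the hyperbolic plane
\jour New York J. Math. \vol 6 \yr 2000 \pages 237--283
\endref

\ref \no 4
\by A. Felikson
\paper Coxeter decompositions of hyperbolic polygons
\jour European J. Combin. \vol 19 \yr 1998 \pages 801--817
\endref

\ref \no 5
\by A. Felikson, J. Fintzen and P. Tumarkin
\paper Reflection subgroups of odd-angled Coxeter groups
\jour J. Combin. Theory Ser. A \vol 126 \yr 2014 \pages 92--127
\endref

\ref \no 6
\by \`E. B. Vinberg
\paper Hyperbolic reflection groups
\jour Russian Math. Surveys \vol 40 \issue 1 \yr 1985 \pages 31--75
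\endref

\endRefs

\enddocument
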